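\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\textup{\textbf{(E)}}}

\begin{document}

\title[Synchronous couplings outside a planar obstacle]{Weighted distances for reflected Brownian motions: synchronous couplings outside a planar obstacle converge unless it is an ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry the change of weight behind the intertwining relations of Bonnefont and Joulin \cite{BJ} over to two planar Brownian motions driven by the same noise and reflected on a smooth obstacle. If the obstacle is connected, we prove that their distance tends to zero almost surely unless the obstacle is an ellipse. Outside an ellipse, and in particular outside a disc, the distance tends to infinity in probability, like $(\log t)^{1/2+o(1)}$. This solves a problem of Burdzy, Chen and Jones \cite{BCJ}. We also prove their conjecture on the Lyapunov exponent of exterior domains. For obstacles with several components, the exceptional shapes are exactly those with Eshelby's uniformity property. We end with some examples, one of which is a compact flat surface where the coupling does not converge.
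\end{abstract}

\maketitle

\section{Introduction}

Two reflected Brownian motions driven by the same noise form a synchronous coupling. Their distance changes only when one of them touches the boundary. In a convex domain it never increases, and this case was studied by Cranston and Le Jan \cite{CLJ}. Without convexity the boundary can also pull the particles apart. Burdzy and Chen \cite{BC} proved that the distance tends to zero in polygonal and lip domains. For a bounded smooth planar domain $D$ satisfying some non-degeneracy conditions, Burdzy, Chen and Jones \cite{BCJ} introduced an explicit exponent $\Lambda(D)$ and proved exponential convergence when $\Lambda(D)>0$. In dimension three, convergence fails in a large torus from which a ball is removed \cite{BCP}.

The exponent also makes sense when $D$ is the exterior of a planar obstacle. It is shown in \cite{BCJ} that it vanishes outside a disc and, by an argument of Vir\'ag, outside every ellipse. Two questions are then raised. Conjecture~2.5 of \cite{BCJ} asserts that $\Lambda(D)\geq0$ outside every simply connected obstacle, with equality only for ellipses (among which we count discs). Problem~2.6 of \cite{BCJ}, which also appears in Burdzy's list \cite{Bu}, asks whether the distance tends to zero in the critical case of the exterior of a disc. We know of no published answer to either question. Exterior domains lie outside the convergence theorem of \cite{BCJ} even when $\Lambda(D)>0$: the motion is null recurrent, and the distance is no longer bounded.

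In this paper we prove the conjecture, answer the problem in the negative, and decide convergence outside every smooth obstacle. Say that an obstacle has the Eshelby property if its logarithmic potential has a constant Hessian inside it. The connected obstacles of this kind are the ellipses. Without this property, $\Lambda(D)>0$ and the distance tends to zero almost surely. With it, $\Lambda(D)=0$, the distance has lower limit zero and upper limit infinity almost surely, and it tends to infinity in probability.

Our starting point is the method of Bonnefont and Joulin \cite{BJ}. For a diffusion on the line with generator $\mathcal L$, they measure the tangent process with a weight $a$. This replaces the curvature, whose sign may be unfavourable, by a Feynman-Kac potential $V_a$ that can be adjusted. For $a=1/g'$ one has $V_a=-(\mathcal Lg)'/g'$. This potential is a positive constant when $g$ is the first eigenfunction, as in the formula of Chen and Wang \cite{CW}, and it vanishes when $g$ is harmonic. Both choices have counterparts here, provided that the weight depends on the direction as well as on the point. The first turns the curvature of the obstacle into a constant potential carried by the boundary. The second, available under the Eshelby property, turns the coupling into a time-changed planar Brownian motion.

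Section~\ref{sect:preli} fixes the notation and recalls the Eshelby property. The weights are constructed in Section~\ref{sect:weights}. The conjecture is proved in Section~\ref{sect:sign}, as Theorem~\ref{theo:sign}. Section~\ref{sect:appli} contains our main results on the coupling, Theorems~\ref{theo:conv} and~\ref{theo:sep}, and the last section treats examples.

\section{Preliminaries}
\label{sect:preli}

We identify $\R^2$ with $\C$. The obstacle $K$ is the union of $m\geq1$ disjoint sets $K_1,\dots,K_m$, each the closure of a Jordan domain with $C^\infty$ boundary. We assume that $0$ is interior to $K$, fix $R_0$ with $K\subset\{|x|<R_0\}$, and put $D:=\R^2\setminus K$. Let $n$ be the unit normal pointing into $D$ and let $\tau:=-in$ be the unit tangent. The curvature $\nu$ is defined by $\tau'=\nu n$, the derivative being taken in arc length. Thus $n'=-\nu\tau$ and $\int_{\partial D}\nu=-2\pi m$.

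Given a planar Brownian motion $B$ and $x,y\in\overline D$, the synchronous coupling is the solution in $\overline D\times\overline D$ of
\[
X_t=x+B_t+\int_0^t n(X_s)\,dL^X_s,\qquad Y_t=y+B_t+\int_0^t n(Y_s)\,dL^Y_s .
\]
The local times $L^X,L^Y$ are continuous and non-decreasing, and each grows only when its process is on $\partial D$. These equations have a unique solution for every continuous driving path, and the solution depends continuously on the path and on the starting point, locally uniformly in time \cite{LS,Sa}. The pair $(X,Y)$ is strong Markov. We write $Z:=Y-X$, a process of finite variation.

Note that $L^X_t\to\infty$ almost surely. Otherwise $X-B$ would converge, and the recurrence of $B$ would force $X$ into the interior of $K$.

The map $x\mapsto1/x$ sends $D\cup\{\infty\}$ onto a bounded smooth domain $\Omega$. Let $\cS$ be the class of functions on $\overline D$ which become smooth on $\overline\Omega$. They are bounded, with gradient $O(|x|^{-2})$. We use three classical facts, transported from $\Omega$. Let $H(\xi,\xi')$ be the normal derivative at $\xi\in\partial D$ of the Poisson kernel with pole $\xi'$. It is positive, symmetric, continuous off the diagonal, and equivalent to $1/(\pi|\xi-\xi'|^2)$ near the diagonal. Denote by $\hat k$ the bounded harmonic extension of a function $k$ on $\partial D$.

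$\circ$ If $k$ is Lipschitz, the Douglas formula holds (see for instance \cite{CF}):
\begin{equation}\label{eq:douglas}
\int_D|\nabla\hat k|^2=\frac12\iint(k(\xi)-k(\xi'))^2H(\xi,\xi')\,d\xi\,d\xi' .
\end{equation}

$\circ$ If $k$ is smooth and $k(\xi')=O(|\xi'-\xi|^2)$ near $\xi$, then
\begin{equation}\label{eq:normal}
\partial_n\hat k(\xi)=\int_{\partial D}k(\xi')H(\xi,\xi')\,d\xi' .
\end{equation}

$\circ$ If $|x|^4k\in\cS$, $b\in C^\infty(\partial D)$ and $\int_Dk+\int_{\partial D}b=0$, there is $\chi\in\cS$ with
\begin{equation}\label{eq:neumann}
\Delta\chi=k\ \text{ in }D,\qquad\partial_n\chi=b\ \text{ on }\partial D .
\end{equation}

Let $\alpha(\xi,\xi')\in[0,\pi/2]$ be the angle between the tangent lines at $\xi$ and $\xi'$. The exponent of \cite{BCJ} is
\[
\Lambda(D):=\int_{\partial D}\nu+\iint|\log\cos\alpha(\xi,\xi')|\,H(\xi,\xi')\,d\xi\,d\xi'\ \in(-\infty,+\infty].
\]

We say that $K$ satisfies \EE{} if the bounded harmonic extension $g$ of $\bar\tau^{\,2}$ is holomorphic in $D$. In that case $g\in\cS$ is non-constant, so $|g|<1$ on $D\cup\{\infty\}$. Along $\partial D$ we have $g\,dx=d\bar x$. Hence all the periods of $g$ vanish, and $g$ has a primitive $S$ on $D$ such that $S(x)-\bar x$ is constant on each $\partial K_j$. At infinity,
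\begin{equation}\label{eq:infty}
g(x)=g_\infty+O(|x|^{-2}),\qquad S(x)=g_\infty x+O(1),\qquad|g_\infty|<1 .
\end{equation}
The next lemma identifies \EE{} with the Eshelby property. It is classical, see \cite{KM,KKM} and their references, and we include the short proof.

\begin{lemme}\label{lemme:eshelby}
Condition \EE{} holds if and only if the Hessian of $x\mapsto\int_K\log|x-y|\,dy$ is constant in the interior of $K$. For $m=1$, it holds if and only if $\partial K$ is an ellipse.
\end{lemme}

\begin{proof}
The function $C(x):=\pi^{-1}\int_K(x-y)^{-1}dy$, the integral being with respect to area, is a multiple of the $\partial$-derivative of the potential. It is the only continuous function vanishing at infinity with $\bar\partial C=1_K$. The Hessian is constant exactly when $C(x)=\bar x-ax+b_j$ on $K_j$ for some constants $a,b_1,\dots,b_m$. In that case $C+ax$ is holomorphic in $D$ with boundary values $\bar x+b_j$, and its derivative extends $\bar\tau^{\,2}$. Conversely, under \EE{}, the function $S-g_\infty x$ extends continuously to $K_j$ as $\bar x-g_\infty x$ plus a constant. By uniqueness, this extension differs from $C$ by a constant.

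Let $m=1$, assume \EE{}, and normalize $S$ so that $S=\bar x$ on $\partial D$. Let $\omega$ map $\{|w|>1\}$ conformally onto $D$, fixing infinity. The function $\overline{S(\omega(1/\bar w))}$ continues $\omega$ holomorphically to $0<|w|<1$, with at most a simple pole at $0$. So $\omega(w)=c_1w+c_0+c_{-1}/w$, and $\partial K$ is an ellipse. Conversely, if $\omega(w)=w+c/w$ with $0\leq c<1$, then $g(\omega(w))=(cw^2-1)/(w^2-c)$ is holomorphic.
\end{proof}

\section{Weighted distances}
\label{sect:weights}

A reflection tends to remove the normal component of $Z$. We therefore measure a vector by the tangential component it is expected to have at the next visit to the boundary. Fix $\delta\in(0,1)$. For $z\neq0$, let $G(\cdot,z)$ be the bounded harmonic extension of
\[
\xi\longmapsto\tfrac12\log\left((z\cdot\tau(\xi))^2+\delta^2(z\cdot n(\xi))^2\right).
\]
The function $G$ is smooth on $\overline\Omega\times(\R^2\setminus\{0\})$ and even in $z$. It satisfies $G(x,tz)=G(x,z)+\log t$ for $t>0$, and $\delta|z|\leq e^{G(x,z)}\leq|z|$. The potentials attached to this weight are the following smooth functions on $\partial D$:
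\[
V_1(\xi):=-n(\xi)\cdot\nabla_xG(\xi,\tau(\xi))+\frac{\delta^2}2\nu(\xi),\qquad V_2(\xi):=\Big(1-\frac{\delta^2}2\Big)\nu(\xi).
\]
By \eqref{eq:normal},
\[
\Lambda_\delta:=\int_{\partial D}(V_1+V_2)=\int_{\partial D}\nu-\frac12\iint\log(\cos^2\alpha+\delta^2\sin^2\alpha)\,H ,
\]
so $\Lambda_\delta\uparrow\Lambda(D)$ as $\delta\downarrow0$.

\begin{lemme}\label{lemme:boundary}
For every $\eta>0$ there is $r>0$ with the following property. If $x,y\in\overline D$ and $z:=y-x$ satisfies $0<|z|\leq r$, then
\begin{align*}
n(x)\cdot(\nabla_xG-\nabla_zG)(x,z)&\leq-V_1(x)+\eta&&\text{if }x\in\partial D,\\
n(y)\cdot\nabla_zG(x,z)&\leq-V_2(y)+\eta&&\text{if }y\in\partial D .
\end{align*}
\end{lemme}

\begin{proof}
Write $z=\varepsilon e$ with $|e|=1$, and put $\gamma:=\nabla_zG$, extended smoothly in $x$ across $\partial D$. Then $\nabla_zG(x,z)=\gamma(x,e)/\varepsilon$. If $e_\tau,e_n$ are the coordinates of $e$ in the frame at $\xi\in\partial D$, we have
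\begin{equation}\label{eq:gamma}
\gamma(\xi,e)=\frac{e_\tau\tau+\delta^2e_nn}{e_\tau^2+\delta^2e_n^2}.
\end{equation}
Suppose that one of the inequalities fails along a sequence with $\varepsilon\to0$. We may assume that $x,y\to\xi\in\partial D$.

In the first case, use the frame at $x$. The left-hand side is
\[
n(x)\cdot\nabla_xG(x,e)-\frac{\delta^2\,e_n/\varepsilon}{e_\tau^2+\delta^2e_n^2}.
\]
Since $y\in\overline D$, we have $e_n/\varepsilon\geq\nu(x)e_\tau^2/2-O(\varepsilon)$. Since the inequality fails, $e_n/\varepsilon$ is also bounded above. Hence $e_n\to0$, and the upper limit of the left-hand side is at most $n\cdot\nabla_xG(\xi,\tau)-\delta^2\nu/2=-V_1(\xi)$. This is a contradiction.

In the second case, use the frame at $y$. Expanding $\gamma(y-\varepsilon e,e)$, the left-hand side is
\[
\frac{\delta^2\,e_n/\varepsilon}{e_\tau^2+\delta^2e_n^2}-n(y)\cdot D_x\gamma(y,e)\,e+O(\varepsilon).
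\]
Now $-e_n/\varepsilon\geq\nu(y)e_\tau^2/2-O(\varepsilon)$, and $e_n\to0$ as before. The middle term is even in $e$. To find its limit, differentiate \eqref{eq:gamma} along $\partial D$ with $e=\tau(\xi)$ fixed. At $\xi$ we have $e_\tau'=0$ and $e_n'=-\nu$, so $n\cdot D_x\gamma(\xi,\tau)\tau=(1-\delta^2)\nu$. The upper limit is thus at most $-\delta^2\nu/2-(1-\delta^2)\nu=-V_2(\xi)$, again a contradiction.
\end{proof}

The potentials $V_1$ and $V_2$ need not be positive. As in \cite{BJ}, we correct them with a scalar weight. Taking a small power of the resulting distance is a standard device for two-point motions, see \cite{BS}.

\begin{theo}\label{theo:weight}
Let $0<\kappa<\Lambda(D)/|\partial D|$. There are $r,s>0$ and a function $d$ on $\overline D\times\overline D$, bounded above and below by positive multiples of $|x-y|$, such that for $|x-y|<r$ the process
\[
\big(e^{\kappa L^X_t}\,d(X_t,Y_t)\big)^s,
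\]
stopped when $|Z|$ reaches $r$, is a supermartingale.
\end{theo}

\begin{proof}
Choose $\delta$ and $\eta>0$ with $\Lambda_\delta>(\kappa+2\eta)|\partial D|$. By \eqref{eq:neumann} there are $\chi_1,\chi_2\in\cS$ and constants $c_1,c_2$ such that
\[
\partial_n\chi_1=V_1-\eta-\kappa,\qquad\partial_n\chi_2=V_2-\eta,\qquad\Delta\chi_j=-c_j|x|^{-4}.
\]
The compatibility conditions give $c_1+c_2>0$. Put $\Phi(x,y):=G(x,y-x)+\chi_1(x)+\chi_2(y)$ and $d:=e^\Phi$, with $d=0$ on the diagonal.

Take $r$ as in Lemma~\ref{lemme:boundary}. Recall that $G$ is harmonic in $x$ and that $dZ=n(Y)dL^Y-n(X)dL^X$. While $0<|Z|\leq r$, It\^o's formula and the lemma give
\[
d\Phi(X,Y)+\kappa\,dL^X\leq v\cdot dB-\tfrac12\big(c_1|X|^{-4}+c_2|Y|^{-4}\big)dt ,
\]
where $v=\nabla_xG(X,Z)+\nabla\chi_1(X)+\nabla\chi_2(Y)$. The ratio $|Y|/|X|$ is uniformly close to $1$ when $r$ is small. After decreasing $r$, the drift is therefore at most $-\frac14(c_1+c_2)|X|^{-4}$, while $|v|^2\leq C|X|^{-4}$. So for small $s$ the process $\exp(s\Phi+s\kappa L^X)$ is a local supermartingale as long as $0<|Z|\leq r$. If $Z$ vanishes, it stays at zero by uniqueness. We conclude by stopping at $|Z|=1/k$ and applying Fatou's lemma as $k\to\infty$.
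\end{proof}

Under \EE{} there is an exact weight, built from a harmonic function. Put
\[
f(x):=\bar x+S(x),\qquad M_t:=f(Y_t)-f(X_t),\qquad A_t:=\int_0^t|g(Y_s)-g(X_s)|^2\,ds .
\]
The function $f$ is Lipschitz on $\overline D$, and by \eqref{eq:infty},
\begin{equation}\label{eq:compare}
(1-|g_\infty|)\,|Z_t|-C\leq|M_t|\leq C|Z_t| .
\end{equation}

\begin{theo}\label{theo:conformal}
Assume \EE{} and let $x\neq y$. Then $M_t=W_{A_t}$ for a planar Brownian motion $W$ started at $M_0$, defined possibly on a larger probability space. Almost surely, $A_t>0$ for all $t>0$.
\end{theo}

\begin{proof}
The function $f$ is harmonic, with differential $v\mapsto\bar v+gv$. On $\partial D$,
\[
\partial_nf=\overline{i\tau}+\bar\tau^{\,2}\,i\tau=0 .
\]
Hence $df(X)=d\bar B+g(X)\,dB$, and the same holds for $Y$. The terms $d\bar B$ cancel in the difference:
\[
dM=(g(Y)-g(X))\,dB .
\]
So $M$ is a conformal local martingale with clock $A$, and the representation follows \cite[Chapter~V]{RY}.

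Suppose that $A_t=0$ for some $t>0$. The times spent on the boundary form a closed set of measure zero. So there is a time interval, close to $0$, during which both particles are in $D$ and $Z$ equals a constant $z\neq0$. The identity $g(\cdot+z)=g$ then holds along an arc of the path of $X$, hence on a connected component $O$ of $D\cap(D-z)$. If $v\in\partial O$, one of the points $v,v+z$ lies on $\partial D$. Then $|g(v)|=|g(v+z)|=1$, so both do. Thus $O$ is open and closed in each of the connected sets $D$ and $D-z$. This gives $D=D-z$, which is impossible.
\end{proof}

Our last weight controls large distances, for an arbitrary obstacle. When the particles are far apart, $Z$ resembles a centred planar random walk, and we use correctors as in homogenization theory.

\begin{theo}\label{theo:large}
For every obstacle and all starting points, $\liminf_{t\to\infty}|Z_t|<\infty$ almost surely.
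\end{theo}

\begin{proof}
Since $\int_{\partial D}n=0$, there is a harmonic map $w:\overline D\to\R^2$ with components in $\cS$ and $\partial_nw=-n$. The matrix $\Sigma:=\int_DDw\,Dw^T$ is positive definite: if $v\cdot w$ is constant, then $v\cdot n\equiv0$, so $v=0$. Put $\sigma:=\Sigma^{-1/2}Dw$ and
\[
N:=\Sigma^{-1/2}\big(Z+w(Y)-w(X)\big),\qquad\text{so that}\qquad dN=(\sigma(Y)-\sigma(X))\,dB .
\]
Let $\rho(x):=c|x|^{-3}=c\,\Delta|x|^{-1}$, with $c$ chosen so that $\int_D\rho=1$. The entries of $|x|^4\sigma\sigma^T$ are in $\cS$, and $\int_D\sigma\sigma^T=I$. By \eqref{eq:neumann} there is a matrix function $u$, with $u-c|x|^{-1}I$ in $\cS$, such that
\[
\Delta u=\rho I-\sigma\sigma^T,\qquad\partial_nu=0 .
\]
It is bounded, and $|\sigma|+|\nabla u|=O(|x|^{-2})$.

Let $\psi(v):=\log\log|v|$, so that $\Delta\psi(v)=-(|v|\log|v|)^{-2}$. For large $|N|$ consider
\[
\Psi:=\psi(N)+\operatorname{Tr}\big(\nabla^2\psi(N)\,(u(X)+u(Y))\big).
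\]
It\^o's formula produces no boundary term, and the drift of $\Psi$ is
\[
\tfrac12\Delta\psi(N)\,(\rho(X)+\rho(Y))+O\big(|N|^{-2}|X|^{-2}|Y|^{-2}\big)+O\big(|N|^{-3}(|X|^{-4}+|Y|^{-4})\big).
\]
The first error comes from the products of $\sigma(X)$ with $\sigma(Y)$, the second from the third and fourth derivatives of $\psi$. Since $\max(|X|,|Y|)\geq|Z|/2\geq c'|N|$, both errors are $O(|N|^{-3}(\rho(X)+\rho(Y)))$. Hence there is $R$ such that $\Psi$ is a non-negative local supermartingale while $|N|\geq R$. Started at any integer time and stopped when $|N|\leq R$, it is almost surely bounded. As $\Psi\to\infty$ when $|N|\to\infty$, the event $\{|N_t|\to\infty\}$ has probability zero.
\end{proof}

\section{The sign of the exponent}
\label{sect:sign}

The kernel $|\log\cos\alpha|$ will be written as an average of simpler kernels, which depend only on a partition of the tangent directions into four arcs. Each of them is a difference of Dirichlet energies. We bound the energy with the negative sign by using a nonlinear test function.

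Let $p\in(0,1)$, $q:=1-p$ and $\mathsf e(p):=-p\log p-q\log q$. On the square $Q:=\{|s_1|+|s_2|\leq\pi\}$ define $T:Q\to[0,\pi]$ by
\begin{equation}\label{eq:T}
\cos T=p\cos s_1-q\cos s_2 .
\end{equation}
On $\partial Q$ we have $\cos s_2=-\cos s_1$, so $T=|s_1|$ there. Inside $Q$,
\[
\sin^2T-p\sin^2s_1-q\sin^2s_2=pq\,(\cos s_1+\cos s_2)^2>0 .
\]
Thus $T$ is smooth inside $Q$, with $(\partial_1T)^2/p+(\partial_2T)^2/q<1$. In particular $T$ is Lipschitz, and
\[
\mathfrak g:=p\,ds_1^2+q\,ds_2^2-dT^2
\]
is a Riemannian metric inside $Q$, with bounded area density $J$. The graph of $T$ is a maximal surface of Minkowski space spanning a light-like quadrilateral. For $p=1/2$ this surface also appears in the dimer model \cite{CR}.

\begin{lemme}\label{lemme:area}
We have $\int_QJ=2\pi\,\mathsf e(p)$.
\end{lemme}

\begin{proof}
For $z$ in the upper half-plane, let $h_0,\dots,h_3$ be the harmonic measures of $(-\infty,0)$, $(0,p)$, $(p,1)$ and $(1,\infty)$. Put $U:=\pi(h_0-h_2,\,h_1-h_3)$. Then
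\[
\tfrac12(U_1+U_2)=\arg(z-p)-\tfrac\pi2,\qquad\tfrac12(U_1-U_2)=\tfrac\pi2-\pi(h_1+h_2).
\]
Each ray from $p$ meets each circular arc joining $0$ to $1$ exactly once. So $U$ is a smooth bijection onto the interior of $Q$.

The numbers $\sin\pi h_j$, for $j=0,\dots,3$, equal $\operatorname{Im}z$ times
\[
\frac1{|z|},\qquad\frac p{|z||z-p|},\qquad\frac q{|z-p||z-1|},\qquad\frac1{|z-1|}.
\]
Hence $p\sin\pi h_0\sin\pi h_2=q\sin\pi h_1\sin\pi h_3$, which is the identity $T(U)=\pi(h_0+h_2)$. It follows that
\[
U^*\mathfrak g=-4\pi^2(p\,dh_0\,dh_2+q\,dh_1\,dh_3).
\]
The functions $2\pi i\,\partial h_j$ are $1/z$, $p/(z(z-p))$, $q/((z-p)(z-1))$ and $-1/(z-1)$. Therefore $p\,\partial h_0\partial h_2+q\,\partial h_1\partial h_3=0$, which means that $U$ is conformal for $\mathfrak g$. The area is then half the energy. By Green's formula,
\[
\int_QJ=-2\pi^2\int(p\,\nabla h_0\cdot\nabla h_2+q\,\nabla h_1\cdot\nabla h_3)=2\pi\Big(p\int_p^1\frac{dt}t+q\int_0^p\frac{dt}{1-t}\Big),
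\]
as claimed.
\end{proof}

Let $\varphi(\xi)\in\R/\pi\Z$ be the direction of the tangent line at $\xi\in\partial D$. It winds $-2$ times along each boundary component. For $\theta\in\R$ and $\ell\in(0,\pi/2)$, cut $\R/\pi\Z$ into the arcs
\[
I_0:=(\theta,\theta+\ell],\quad I_1:=(\theta+\ell,\theta+\tfrac\pi2],\quad I_2:=I_0+\tfrac\pi2,\quad I_3:=I_1+\tfrac\pi2 ,
\]
and take $p:=\cos^2\ell$. From now on $h_j$ is the harmonic measure of $\{\varphi\in I_j\}$, viewed as a function on $\Omega$. It is positive. We put again $U:=\pi(h_0-h_2,\,h_1-h_3)$. Let $k_{\theta,\ell}(\xi,\xi')$ equal $p$ if one of $\varphi(\xi),\varphi(\xi')$ is in $I_0$ and the other in $I_2$. Let it equal $q$ if one is in $I_1$ and the other in $I_3$, and $0$ otherwise.

\begin{lemme}\label{lemme:arcs}
There is $c>0$, depending only on $\Omega$, such that
\[
\iint k_{\theta,\ell}\,H\ \geq\ \frac{4m}\pi\,\mathsf e(p)+c\int_\Omega\big(T(U)-\pi(h_0+h_2)\big)^2 .
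\]
\end{lemme}

\begin{proof}
Let $v_0,\dots,v_3$ be the vertices $(\pi,0)$, $(0,\pi)$, $(-\pi,0)$, $(0,-\pi)$ of $Q$, with indices modulo $4$. Put $\ell_0:=\min(\ell,\pi/2-\ell)$ and let $\varepsilon<\ell_0/2$. Define a Lipschitz loop $\lambda_\varepsilon:\R/\pi\Z\to\partial Q$ as follows. On the initial piece of $I_j$ of length $\varepsilon$ it runs linearly from $v_{j-1}$ to $v_j$, and on the rest of $I_j$ it equals $v_j$. Write $\lambda_\varepsilon\circ\varphi=(b_1,b_2)$. Let $U^\varepsilon$ be the harmonic extension of $(b_1,b_2)$ to $\Omega$, and $T^\varepsilon$ that of $|b_1|$. Consider
\[
E_\varepsilon:=\int_\Omega\big(p|\nabla U_1^\varepsilon|^2+q|\nabla U_2^\varepsilon|^2-|\nabla T^\varepsilon|^2\big).
\]

By \eqref{eq:douglas}, $2E_\varepsilon$ is the integral against $H$ of
\[
p\,(b_1(\xi)-b_1(\xi'))^2+q\,(b_2(\xi)-b_2(\xi'))^2-(|b_1(\xi)|-|b_1(\xi')|)^2 .
\]
This expression is bounded. It vanishes when the two points of $\partial Q$ lie on a common side, in particular when $\alpha(\xi,\xi')<\ell_0/2$. It converges pointwise to $4\pi^2k_{\theta,\ell}$ as $\varepsilon\to0$. By dominated convergence,
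\begin{equation}\label{eq:limit}
E_\varepsilon\longrightarrow2\pi^2\iint k_{\theta,\ell}\,H .
\end{equation}

By the maximum principle, $U^\varepsilon$ maps $\Omega$ into the interior of $Q$. The function $T(U^\varepsilon)$ belongs to $H^1(\Omega)$ and has the same boundary values as the harmonic function $T^\varepsilon$. Orthogonality in the Dirichlet principle gives
\[
E_\varepsilon=\int_\Omega\operatorname{Tr}\big((U^\varepsilon)^*\mathfrak g\big)+\int_\Omega\big|\nabla(T(U^\varepsilon)-T^\varepsilon)\big|^2 .
\]
The first integrand is at least $2J(U^\varepsilon)\,|\det DU^\varepsilon|$. The boundary values of $U^\varepsilon$ wind $-2m$ times around each interior point of $Q$, so $U^\varepsilon$ has degree $-2m$ there. By the degree formula and Lemma~\ref{lemme:area}, the first integral is at least $4m\int_QJ=8\pi m\,\mathsf e(p)$. We bound the second integral from below by the Poincar\'e inequality in $H^1_0(\Omega)$. Finally $U^\varepsilon\to U$ and $T^\varepsilon\to\pi(h_0+h_2)$ pointwise and boundedly, and \eqref{eq:limit} gives the result.
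\end{proof}

For four consecutive arcs on the boundary of a disc, the $H$-masses $\mu,\mu'$ of the two products of opposite arcs satisfy the classical cross-ratio identity $e^{-\pi\mu}+e^{-\pi\mu'}=1$, see \cite{Bo}. Lemma~\ref{lemme:arcs} extends its consequence $p\mu+q\mu'\geq\mathsf e(p)/\pi$. We can now prove Conjecture~2.5 of \cite{BCJ}, which by Lemma~\ref{lemme:eshelby} is the case $m=1$ of the following statement.

\begin{theo}\label{theo:sign}
For every obstacle, $\Lambda(D)\geq0$. If $\Lambda(D)=0$, then \EE{} holds.
\end{theo}

\begin{proof}
Fix $\xi,\xi'$ and put $\beta:=\pi/2-\alpha(\xi,\xi')$. Then
\[
\int_0^\pi k_{\theta,\ell}\,d\theta=2p\,(\ell-\beta)_++2q\,(\tfrac\pi2-\ell-\beta)_+ .
\]
Using the symmetry $\ell\mapsto\pi/2-\ell$ and an integration by parts, we get
\[
\int_0^{\pi/2}\!\!\int_0^\pi k_{\theta,\ell}\,\frac{d\theta\,d\ell}{4pq}=\int_\beta^{\pi/2}\frac{\ell-\beta}{\sin^2\ell}\,d\ell=-\log\sin\beta=|\log\cos\alpha| .
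\]
In the same way,
\[
\int_0^{\pi/2}\!\!\int_0^\pi\frac{4m}\pi\,\mathsf e(p)\,\frac{d\theta\,d\ell}{4pq}=4m\int_0^{\pi/2}\frac{-\log\cos\ell}{\sin^2\ell}\,d\ell=2\pi m .
\]
Since $\int_{\partial D}\nu=-2\pi m$, integrating Lemma~\ref{lemme:arcs} gives $\Lambda(D)\geq0$.

Assume now that $\Lambda(D)=0$. For almost every $(\theta,\ell)$ we then have
\begin{equation}\label{eq:equality}
T(U)=\pi(h_0+h_2)\quad\text{on }\Omega .
\end{equation}
Fix a point of $\Omega$. Let $R$ be a right-continuous distribution function of $\varphi$ under the harmonic measure from this point, lifted so that $R(\theta+\pi)=R(\theta)+1$. By right-continuity in $\theta$ and $\theta':=\theta+\ell$, the identity \eqref{eq:equality} holds at our point for all $(\theta,\ell)$. Put
\[
a(\theta):=\pi\big(R(\theta+\tfrac\pi2)-R(\theta)\big)\in(0,\pi),\qquad b(\theta):=\pi\big(R(\theta+\tfrac\pi2)+R(\theta)\big).
\]
Then $U=(a(\theta)-a(\theta'),\,a(\theta)+a(\theta')-\pi)$ and $\pi(h_0+h_2)=b(\theta')-b(\theta)$. By \eqref{eq:T}, the identity \eqref{eq:equality} reads
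\[
\cos(b(\theta')-b(\theta))-\cos a(\theta)\cos a(\theta')=\cos(2\ell)\,\sin a(\theta)\sin a(\theta').
\]

Equip $\R^3$ with the form $\langle v,v'\rangle=v_1v_1'+v_2v_2'-v_3v_3'$, and let $N:=(\cos b,\sin b,\cos a)/\sin a$. The last identity says that
\[
\langle N(\theta),N(\theta')\rangle=\cos2(\theta'-\theta).
\]
This extends to all $\theta,\theta'$, because $\langle N,N\rangle=1$ and $N(\theta+\pi/2)=-N(\theta)$. The vectors $e_1:=N(0)$ and $e_2:=N(\pi/4)$ are orthonormal, and their orthogonal complement is spanned by a vector $e_3$ with $\langle e_3,e_3\rangle=-1$. The vector $N(\theta)-e_1\cos2\theta-e_2\sin2\theta$ lies in this complement and has square zero. Hence it vanishes.

In particular $N$ is continuous, and so is $e^{2\pi iR}=e^{i(b-a)}$. The null vector $(\cos2\pi R(\theta),\sin2\pi R(\theta),1)$ is orthogonal to $N(\theta)$. It is therefore proportional to $e_3\pm(e_2\cos2\theta-e_1\sin2\theta)$, with a sign which is constant by continuity. Lorentz transformations act on the circle of null lines by M\"obius maps, possibly composed with conjugation. As $R$ is increasing, we obtain $e^{2\pi iR(\theta)}=\mathfrak m(e^{2i\theta})$ for an automorphism $\mathfrak m$ of the unit disc. Under harmonic measure, $\tau^2=e^{2i\varphi}$ is thus the image by $\mathfrak m^{-1}$ of a uniform point of the circle. By the mean value property, the mean of $\tau^4$ is the square of the mean of $\tau^2$.

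This holds at every point of $\Omega$. So the harmonic extension $g$ of $\bar\tau^{\,2}$ has a harmonic square, that is, $\partial g\,\bar\partial g=0$. By analyticity, $g$ or $\bar g$ is holomorphic. The boundary values of $\bar g$ have total winding number $-2m<0$, so the argument principle excludes the second case.
\end{proof}

\section{Application to synchronous couplings}
\label{sect:appli}

We first show that the particles always come arbitrarily close. The pursuit argument in the proof is adapted from \cite[Lemma~3.1]{BCJ}, which concerns bounded domains.

\begin{lemme}\label{lemme:close}
For every obstacle and all starting points, $\liminf_{t\to\infty}|Z_t|=0$ almost surely.
\end{lemme}

\begin{proof}
Fix $\varepsilon>0$ and let $P(x,y)$ be the probability that $|Z_t|<\varepsilon$ for some $t$. By the continuity of solutions, $P$ is lower semicontinuous. Since Wiener measure has full support, $P(x,y)>0$ if and only if some continuous driving path brings the particles within distance less than $\varepsilon$. The set $\mathcal B:=\{P=0\}$ is therefore closed and invariant under all driving paths. We claim that it is empty.

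Let $z=y-x\neq0$ and suppose that $|x|>R_0+|z|$. Put $e:=z/|z|$, and let $\xi$ minimize $\xi\cdot e$ on $K$, so that $n(\xi)=-e$. We can move the pair around $K$, without touching it, until $y=\xi-te$ with $t$ large. We then drive it in the direction $e$. The second particle stops at $\xi$ and the first one catches up with it. Hence
\begin{equation}\label{eq:far}
|x|\leq R_0+|y-x|\quad\text{for all }(x,y)\in\mathcal B .
\end{equation}

If $\mathcal B$ is not empty, \eqref{eq:far} shows that the geodesic distance of $\overline D$ attains its minimum $l>0$ on $\mathcal B$, at some pair $(x,y)$. Drive the first particle at unit speed along a shortest path from $x$ to $y$. The path of the second particle is then Lipschitz, and its velocity is obtained by removing the normal component whenever the boundary pushes \cite[(3.1)--(3.2)]{BCJ}. Thus $|\dot Y|^2=1-(\dot L^Y)^2$ almost everywhere. The final pair $(y,Y_l)$ is in $\mathcal B$, and its two points are joined by the path of $Y$. Minimality forces $L^Y\equiv0$. So $(x+z,y+z)$ is another minimizing pair, where $z=y-x$. Iterating, we contradict \eqref{eq:far}. This proves the claim.

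Fix $R>0$. The positive lower semicontinuous function $P$ has a positive minimum on the compact set $\{|y-x|\leq R,\ |x|\leq R_0+R\}$. Any other pair with $|y-x|\leq R$ moves rigidly until it enters this set, which it does almost surely. So $P$ is bounded below on $\{|y-x|\leq R\}$. By Theorem~\ref{theo:large}, $\limsup_tP(X_t,Y_t)>0$ almost surely, and L\'evy's zero-one law gives $P\equiv1$. The Markov property at integer times completes the proof.
\end{proof}

\begin{theo}\label{theo:conv}
Assume that \EE{} fails; for $m=1$ this means that $\partial K$ is not an ellipse. Then $\Lambda(D)>0$ and, for all starting points, $|X_t-Y_t|\to0$ almost surely. More precisely,
\[
\limsup_{t\to\infty}\frac{\log|X_t-Y_t|}{L^X_t}\leq-\frac{\Lambda(D)}{|\partial D|}\quad\text{almost surely.}
\]
\end{theo}

\begin{proof}
Theorem~\ref{theo:sign} gives $\Lambda(D)>0$. Fix $\kappa,r,s$ as in Theorem~\ref{theo:weight}, and let $\varepsilon<r$. By Lemma~\ref{lemme:close}, the first time at which $|Z|\leq\varepsilon$ is finite. We start the supermartingale of Theorem~\ref{theo:weight} at that time. By the maximal inequality, the probability that $|Z|$ later reaches $r$ is at most $C(\varepsilon/r)^s$. A non-negative supermartingale has bounded paths, so on the complementary event $\sup_te^{\kappa L^X_t}|Z_t|<\infty$. Letting $\varepsilon\to0$, this supremum is finite almost surely. It remains to recall that $L^X_t\to\infty$ and to let $\kappa$ increase to $\Lambda(D)/|\partial D|$.
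\end{proof}

We come to the critical case, which contains Problem~2.6 of \cite{BCJ}.

\begin{theo}\label{theo:sep}
Assume \EE{}, for instance that $\partial K$ is a circle or an ellipse. Then $\Lambda(D)=0$. For all $x\neq y$, almost surely the particles never meet, and
\[
\liminf_{t\to\infty}|X_t-Y_t|=0,\qquad\limsup_{t\to\infty}|X_t-Y_t|=\infty .
\]
Moreover $|X_t-Y_t|\to\infty$ in probability. More precisely,
\begin{equation}\label{eq:rate}
\frac{\log|X_t-Y_t|}{\log\log t}\longrightarrow\frac12\quad\text{in probability.}
\end{equation}
\end{theo}

\begin{proof}
We use Theorem~\ref{theo:conformal}. Almost surely $W$ does not visit $0$ at positive times. So $M_t\neq0$, and hence $Z_t\neq0$, for all $t>0$. By Lemma~\ref{lemme:close} and \eqref{eq:compare}, $\liminf|Z_t|=\liminf|M_t|=0$. If $A_\infty$ were finite, $M$ would converge to $W_{A_\infty}\neq0$. Therefore $A_\infty=\infty$, so $M$ is unbounded, and so is $Z$. The proof of Theorem~\ref{theo:conv} shows that $\Lambda(D)>0$ would imply $Z_t\to0$. Hence $\Lambda(D)=0$ by Theorem~\ref{theo:sign}.

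It remains to prove \eqref{eq:rate}. By the Markov property at time $1$ we may assume that $M_0\neq0$. Put $b:=\log t$ and fix a small $\eta>0$. We call an event likely if its probability tends to $1$ as $t\to\infty$. The main step is to show that it is likely that
\begin{equation}\label{eq:clock}
b^{1-3\eta}\leq A_t\leq b^{1+\eta}.
\end{equation}

Let $R_1:=R_0+3$. After its first visit to the circle $\{|x|=R_1\}$, cut the path of $X$ into cycles, each going from this circle to $\{|x|=2R_1\}$ and back. The outward durations have bounded conditional means. The inward durations are independent and identically distributed, with tail equivalent to $c/\log t$ \cite{Sp}. Let $n_t$ be the number of cycles begun by time $t$. Then $\PP(n_t>k+1)\leq(1-c'/b)^k$. Markov's inequality, applied to the durations truncated at $t$, gives $\PP(n_t\leq k)\leq Ck/b+o(1)$. It is thus likely that
\[
b^{1-\eta}\leq n_t\leq b^{1+\eta/2}.
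\]
The integral of $|X|^{-4}$ over one cycle has bounded mean, since the Green function of the exterior of a disc is bounded at infinity. The same facts hold for $Y$. By \eqref{eq:infty} we have $dA\leq C(|X|^{-4}+|Y|^{-4})\,dt$, and the upper bound in \eqref{eq:clock} follows.

For the lower bound, let $\Xi_t:=\int_0^t(2+|M|^{-2})\,dA$. The process $|M|^2+\log^2|M|-\Xi$ is a local martingale. We claim that there is $c_0>0$ such that, given the past, $\Xi$ increases by at least $c_0$ during each cycle with probability at least $1/2$. Let $\zeta$ be the exit time of $B$ from the unit disc. By \eqref{eq:compare}, it suffices to prove such a bound for
\[
\int_0^\zeta(1+|Z|^{-2})\,|g(Y)-g(X)|^2\,dt ,
\]
uniformly over starting points with $|x|=R_1$ and $y\neq x$. Take a sequence of such points, all driven by the same $B$. We may assume that $x_k\to x$ and $y_k\to y\in\overline D\cup\{\infty\}$. If $y\notin\{x,\infty\}$, the lower limit of the integrals is at least $A_\zeta$ for the pair $(x,y)$, which is positive by Theorem~\ref{theo:conformal}. If $y=\infty$, it is at least $\int_0^\zeta|g_\infty-g(x+B)|^2dt$. If $y=x$, the pairs move rigidly up to time $\zeta$ for large $k$, and it is at least $\int_0^\zeta|g'(x+B)|^2dt$. As $g$ is not constant, the lower limit is almost surely positive in every case. The claim follows.

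Put $R:=b^{1/2-\eta}$, and let $t^*$ be the exit time of $|M|$ from $(e^{-R},R)$. Optional stopping gives $\E\,\Xi_{t^*}\leq CR^2$. If $n^*$ is the number of cycles begun before $t^*$, the claim yields
\[
\tfrac12\,\E\,n^*\leq1+\E\,\Xi_{t^*}/c_0\leq C'b^{1-2\eta}.
\]
It is therefore likely that $n^*<n_t$, hence that $t^*\leq t$. Since $\log|M|$ is a local martingale, the probability that $|M_{t^*}|=e^{-R}$ is $O(R^{-1}\log R)$. So it is likely that $|W|$ has reached $R$ by time $A_t$. By Brownian scaling, it is likely that $|W|$ has not reached $R$ by time $b^{1-3\eta}$. This proves \eqref{eq:clock}.

Finally, fix $\beta\in(2\eta,1/2)$. It is likely that $|W|<b^{1/2+\eta}$ up to time $b^{1+\eta}$, and that $|W|\geq b^{1/2-2\eta}$ at time $b^{1-3\eta}$. From such a point, the probability that $|W|$ reaches $b^{1/2-\beta}$ before $b^{1/2+\eta}$ is at most $3\eta/\beta$. With \eqref{eq:clock} we obtain
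\[
\limsup_{t\to\infty}\PP\big(|M_t|\notin[b^{1/2-\beta},b^{1/2+\beta}]\big)\leq3\eta/\beta .
\]
Letting $\eta\to0$ and using \eqref{eq:compare}, we get \eqref{eq:rate}.
\end{proof}

The authors of \cite{BCJ} computed $\Lambda(D)=0$ for the exterior of a disc by direct integration, and asked for a structural reason. The conformal martingale $M$ provides one, which applies to ellipses as well.

\section{Examples}

We begin with the unit disc. Here $g(x)=-1/x^2$ and $f(x)=\bar x+1/x$, so that Theorem~\ref{theo:conformal} becomes
\[
d\Big(\bar Y_t+\frac1{Y_t}-\bar X_t-\frac1{X_t}\Big)=\Big(\frac1{X_t^2}-\frac1{Y_t^2}\Big)\,dB_t .
\]
A non-constant time-changed planar Brownian motion cannot converge to a prescribed point. This identity alone thus answers Problem~2.6 of \cite{BCJ} in the negative. The behaviour is unstable. By Theorem~\ref{theo:conv}, any smooth deformation of the circle which is not an ellipse, however small, makes the particles converge almost surely.

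Obstacles with the Eshelby property and several components are known in elasticity \cite{KKM,Li}. They can also be obtained from conformal mapping. Take any exterior domain as in Section~\ref{sect:preli}. Let $P_1$ and $P_2$ be its conformal maps onto domains bounded by horizontal and by vertical slits, both of the form $x+O(1/x)$ at infinity. By a theorem of Schiffer \cite{Sc}, the map $(P_1+P_2)/2$ is univalent and its image is bounded by convex analytic curves. On each boundary component,
\[
\tfrac12(P_1-P_2)-\tfrac12\overline{(P_1+P_2)}=i\operatorname{Im}P_1-\operatorname{Re}P_2
\]
is constant. So the image satisfies \EE{}, with $S$ given by $(P_1-P_2)/2$. Every conformal class of exterior domains, with any number of holes, therefore contains a domain in which the particles separate.

Our last example is compact. The shapes involved are the periodic inclusions of Vigdergauz, see \cite{GK}, which we construct directly. Let $\lambda>1$ and consider the Riemann surface
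\[
\mathcal R:=\{(g,w)\in\C^2:\ w^2=g\,(g^4-2\lambda g^2+1),\ |g|\leq1\}.
\]
It is a double cover of the closed disc with three branch points, hence a torus with one boundary circle. The form $dg/w$ is holomorphic and has no zero, so its local primitives are flat coordinates which differ by translations. On the boundary we have $g=e^{it}$ with $t\in[0,4\pi]$, and
\[
\Big(\frac{dg}w\Big)^2=\frac{e^{-it}\,dt^2}{2\lambda-2\cos2t}.
\]
In flat coordinates the unit tangent is thus $\tau=\pm e^{-it/2}$, and $\bar\tau^{\,2}=g$. By Stokes' theorem the boundary develops onto a closed plane curve. Its tangent turns monotonically by $-2\pi$, so it bounds a smooth strictly convex body $K$. Gluing $K$ to $\mathcal R$ gives a flat torus $\C/\Gamma$.

\begin{theo}
In this torus with the convex obstacle $K$, the distance between two synchronously coupled reflected Brownian motions with distinct starting points almost surely does not tend to zero.
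\end{theo}

\begin{proof}
Lift the coupling to $D:=\C\setminus(K+\Gamma)$, so that $Z_0\notin\Gamma$. The function $g$ is periodic and holomorphic on $D$, with $|g|<1$ in $D$ and $g=\bar\tau^{\,2}$ on $\partial D$. As before it has a primitive $S$, and $f:=\bar x+S$ is Lipschitz. For $\gamma\in\Gamma$, the difference $f(\cdot+\gamma)-f$ is a constant $c_\gamma$. The proof of Theorem~\ref{theo:conformal} applies, because $D=D-z$ only when $z\in\Gamma$. Thus $M_t=W_{A_t}$ with $A_\infty>0$.

If the distance on the torus tends to zero, then $Z_t$ converges to some $\gamma\in\Gamma$, and $M_t\to c_\gamma$. But almost surely $W$ does not converge, and it visits none of the countably many points $c_\gamma$ at a positive time.
\end{proof}

\end{document}
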